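\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\rH}{\mathrm H}
\newcommand{\bS}{\mathbb S}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title{Koszul Homology of Ideals of Maximal Minors}
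\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Much is known about the Koszul homology of a perfect ideal when all of its
modules are Cohen-Macaulay, and very little otherwise. We describe it for the
maximal minors of a generic $m\times n$ matrix with $n\geq m+2$, in
characteristic $0$. We decide exactly which of the modules have torsion, and we
compute the depths of the others. For $2\times n$ matrices this determines every
depth.
\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a perfect ideal of codimension $g$, with $\mu$ given generators, in a
Gorenstein ring $S$. The homology modules $H_i$ of the Koszul complex on these
generators are nonzero for $0\leq i\leq\delta:=\mu-g$. The first is $R=S/I$ and
the last is the canonical module $\omega_R$, so both are Cohen-Macaulay. The
ideal is \emph{strongly Cohen-Macaulay} if the modules in between are
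Cohen-Macaulay as well, and it has \emph{sliding depth} if
$\depth H_{\delta-e}\geq \dim R-e$ for all $e$. These conditions are standard
hypotheses in the study of blowup algebras \cite{HSV} and of residual
intersections \cite{H2}, \cite{HVV}.

Koszul homology has been computed for few families of ideals. In 1980 Avramov
and Herzog \cite{AH} treated perfect ideals of codimension $2$, and thus the
maximal minors of an $m\times(m+1)$ matrix. Huneke \cite{H1} proved that every
licci ideal is strongly Cohen-Macaulay. Sam and Weyman \cite{SW} described the
Koszul homology of Gorenstein ideals of codimension $3$ and of the Huneke-Ulrich
ideals, both of which are licci.

The maximal minors of a generic $m\times n$ matrix with $2\leq m\leq n-2$ have
long been known not to be strongly Cohen-Macaulay. To our knowledge the problem
of describing their Koszul homology modules, and of finding their depths, has
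remained open even for $m=2$. Nagel and Puthenpurakal
\cite[Example 4.5]{NP} found by machine that $\depth H_2=2$ for a $2\times4$
matrix. For the $2\times2$ minors of a matrix of any size, $H_1$ is computed as
a representation in \cite{HPPRS}. When $m=2$, the representations occurring in
all the $H_i$ can be read from known resolutions of modules of covariants
\cite{EH}, \cite{SSW}. These resolutions are over the polynomial ring on the
minors, and do not display the $S$-module structure.

In this paper we show that $H_i$ has $R$-torsion if and only if
$1\leq i\leq \delta-g+1$, and that for the remaining positive indices
$$
\depth H_{\delta-e}=\dim R-e-2\min\{e,m-1\}\qquad(0\leq e\leq g-2).
$$
The last term measures exactly the failure of sliding depth. We also show that
$H_i$ modulo its torsion is always reflexive, and we identify the factors of a
natural filtration of $H_i$ (Theorems \ref{depth} and \ref{structure}). Some of
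the depths are listed in Table \ref{tab}.

The proof has two main steps. First, the minors are invariants of
$\mathrm{SL}_m$, and this splits the $I$-adic filtration of the Koszul complex
as a filtration of complexes of vector spaces. We may therefore replace $S$ by
$\gr_IS$. This ring consists of the functions on a vector bundle over a
Grassmannian, so the geometric technique of Kempf, Lascoux and Weyman \cite{W}
applies. Sam and Weyman used that technique for Koszul homology in \cite{SW}.

Second, the vector bundles that arise involve plethysms that cannot be
decomposed in general, so we resolve them by irreducible bundles. Bott's theorem
leaves a gap in the higher cohomology of these, which turns the resolution into
one of $H_{\delta-e}$ by certain modules $\Omega_r$. The gap is a form of the
vanishing of $\Ext$ for powers of $I$ due to Raicu, Weyman and Witt \cite{RWW}.
We compute the local cohomology of $\Omega_r$ on a product of two Grassmannians,
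by the method of \cite{RWW} and \cite{RW}.

For $m=2$ the depths are completely determined, and Section \ref{two} makes the
modules explicit. For $m\geq3$ and $i$ in the torsion range we obtain only upper
bounds for the depth. Section \ref{embedded} sharpens these bounds and shows
that depth $0$ occurs for every $m$.

\section{Depths of Koszul Homology Modules}

The following notation is fixed for the whole paper. Let $k$ be a field of
characteristic $0$, and let $U$ and $V$ be vector spaces of dimensions $m$ and
$n$, where $2\leq m\leq n-2$. The ring $S=\Sym(V\otimes U)$ is generated by the
entries of a generic $m\times n$ matrix. Write $I_t$ for the ideal of
$t\times t$ minors, and set $\m=I_1$, $I=I_m$ and $R=S/I$. Put
$$
l=m-1,\quad g=n-m+1,\quad \mu=\binom nm,\quad \delta=\mu-g,\quad
D=\dim R=l(n+1).
$$
The group $G=\mathrm{GL}(V)\times\mathrm{SL}(U)$ acts on $S$, and the maximal
minors span a subrepresentation $F\cong\ext^mV$. Let $K=S\otimes\ext^\bullet F$
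be the Koszul complex and set $H_i=H_i(K)$. Torsion and reflexivity always refer
to the domain $R$.

\begin{theorem}\label{depth}
In this setting:
\begin{enumerate}
\item[(a)] For $0\leq i\leq\delta$ the module $H_i$ modulo its torsion is
reflexive. The map $H_i\to\Hom_R(H_{\delta-i},H_\delta)$ given by
multiplication is surjective, and its kernel is the torsion of $H_i$.
\item[(b)] $H_i$ has nonzero torsion if and only if $1\leq i\leq\delta-g+1$. In
this range $I_{m-1}$ is an associated prime of $H_i$, so
$\depth H_i\leq(m-2)(n+2)$.
\item[(c)] For $0\leq e\leq g-2$ we have
$$\depth H_{\delta-e}=D-e-2\min\{e,m-1\}.$$
\end{enumerate}
In particular, $H_0$ and $H_\delta$ are the only nonzero Koszul homology modules
that are Cohen-Macaulay.
\end{theorem}

Part (a) strengthens, for these ideals, the general duality of Miller, Rahmati
and Striuli \cite{MRS}, which holds after replacing $H_i$ by its double dual
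into $\omega_R$.

\begin{table}[ht]
\caption{Depth of $H_i$}\label{tab}
\begin{tabular}{c|c|c|c|l}
$m\times n$ & $D$ & $\delta$ & $H_i$ has torsion &
$\depth H_{\delta-g+2},\dots,\depth H_\delta$\\ \hline
$2\times4$ & 5 & 3 & $i=1$ & $2,\ 5$\\
$2\times5$ & 6 & 6 & $1\leq i\leq3$ & $2,\ 3,\ 6$\\
$2\times6$ & 7 & 10 & $1\leq i\leq6$ & $2,\ 3,\ 4,\ 7$\\
$3\times5$ & 12 & 7 & $1\leq i\leq5$ & $9,\ 12$\\
$3\times6$ & 14 & 16 & $1\leq i\leq13$ & $8,\ 11,\ 14$
\end{tabular}
\end{table}

To describe the modules themselves, let $\GG$ be the Grassmannian of
$l$-dimensional quotients of $V$, with tautological sequence
$$0\to\cR\to V\otimes\cO_\GG\to\cQ\to0.$$
The rank of $\cR$ is $g$. Since $\ext^m\cQ=0$, there is an exact sequence of
vector bundles
$$
0\to\xi\to F\otimes\cO_\GG\to\eta\to0,\qquad\eta:=\cR\otimes\det\cQ,
$$
in which $\xi$ has rank $\delta$. Set $\cB=\Sym(\cQ\otimes U)$. For a vector
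bundle $\cE$ on $\GG$ we define the $R$-modules
$$M^q(\cE)=\rH^q(\GG,\cE\otimes\cB).$$
Finally, for $r\geq0$ put
$$
\cL_r=\Sym^r\cR^*\otimes(\det\cQ)^{-(r+g-1)},\qquad \Omega_r=M^0(\cL_r).
$$

\begin{theorem}\label{structure}
Let $H_i^{(q)}\subset H_i$ be the submodule of classes of cycles with
coefficients in $I^q$.
\begin{enumerate}
\item[(a)] These submodules form a finite filtration of $H_i$, and there are
$G$-equivariant isomorphisms of $R$-modules
$$H_i^{(q)}/H_i^{(q+1)}\cong M^q(\ext^{i+q}\xi).$$
\item[(b)] The torsion submodule of $H_i$ is $H_i^{(1)}$.
\item[(c)] For $0\leq e\leq g-2$ we have $H_{\delta-e}^{(1)}=0$. Ignoring
gradings, there is an $\mathrm{SL}(U)$-equivariant exact sequence
$$
0\to\Omega_e\to\Omega_{e-1}\otimes F^*\to\cdots\to
\Omega_0\otimes\ext^eF^*\to H_{\delta-e}\to0.
$$
\end{enumerate}
\end{theorem}

We write $\bS_\lambda$ for the Schur functor of a nonincreasing sequence of
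integers $\lambda$, and $(b^j)$ for the sequence with $j$ entries equal to $b$.
We use without comment Cauchy's formula
$\Sym(A\otimes B)=\bigoplus_\lambda\bS_\lambda A\otimes\bS_\lambda B$, and the
fact that distinct partitions with at most $l$ parts give nonisomorphic
representations of $\mathrm{SL}(U)$. The next proposition collects the other
standard results that we need.

\begin{proposition}\label{known}
\begin{enumerate}
\item[(a)] $I^b=\bigoplus_{\nu_m\geq b}\bS_\nu V\otimes\bS_\nu U$.
\item[(b)] (Bott) Consider the Grassmannian of $l$-dimensional quotients of a
vector space $W$, with tautological bundles $\cQ$ and $\cR$. Let
$\gamma=(\alpha,\beta)$, and call the numbers $c_j=\gamma_j+l-j$ the \emph{Bott
sequence} of $\bS_\alpha\cQ\otimes\bS_\beta\cR$. If two of them are equal, this
bundle has no cohomology. Otherwise its only cohomology is in degree
$$\#\{(j,j')\mid j<j',\ c_j<c_{j'}\},$$
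and equals $\bS_\nu W$, where the numbers $\nu_j+l-j$ are the $c_j$ in
decreasing order.
\item[(c)] $R$ is a normal domain and $\rH^0(\GG,\cB)=R$. The open set
$Z^\circ=\Spec R\setminus V(I_{m-1})$ is smooth, and its complement has
codimension at least $2$.
\item[(d)] Each $M^q(\cE)$ is a finitely generated $R$-module. It is reflexive
if $q=0$, and it is supported in $V(I_{m-1})$ if $q>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), the products of $b$ maximal minors span
$\bS_{(b^m)}V\otimes\bS_{(b^m)}U$, and the ideal generated by this
representation is given in \cite[Theorem 4.1]{DEP}. Part (b) is
\cite[Corollary 4.1.9]{W}. For (c) see \cite{BV} and \cite[Section 6.1]{W}.

To prove (d), let $Y=\Spec\cB$, a smooth variety. The map $\pi:Y\to\Spec R$ is
proper and is an isomorphism over $Z^\circ$. This gives the finite generation
and the assertion for $q>0$. The complement of $\pi^{-1}(Z^\circ)$ is locally
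the locus where a generic $l\times(l+1)$ matrix drops rank, so it has
codimension $2$ in $Y$. Thus $M^0(\cE)$ is the module of sections of a vector
bundle on $Z^\circ$, and it is reflexive by (c).
\end{proof}

\begin{proof}[Proof of Theorems \ref{depth} and \ref{structure}]
We use Lemmas \ref{gr}, \ref{omega} and \ref{localize}, which are proved below
independently of the two theorems.

We start with Theorem \ref{structure}(a). Filter $K$ by the subcomplexes of
$S$-modules
$$K^{(p)}_i=I^{p-i}\otimes\ext^iF,$$
where $I^b=S$ for $b\leq0$, and set $C^p=K^{(p)}/K^{(p+1)}$.

Let $S^{[b]}=\bigoplus_{\nu_m=b}\bS_\nu V\otimes\bS_\nu U$. The group
$\mathrm{GL}(U)$ acts on $F$ by the determinant, so multiplication by $F$ takes
the summand of $S$ indexed by $\nu$ into the summand indexed by $\nu+(1^m)$.
Hence the spaces $K^{[p]}_i=S^{[p-i]}\otimes\ext^iF$ form subcomplexes of vector
spaces. By Proposition \ref{known}(a),
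$$K^{(p)}=\bigoplus_{p'\geq p}K^{[p']}.$$
It follows that the maps $H_i(K^{(p)})\to H_i$ are injective, and that the
sequences of $S$-modules
$$0\to H_i(K^{(p+1)})\to H_i(K^{(p)})\to H_i(C^p)\to0$$
are exact. Since $H_i^{(q)}$ is the image of $H_i(K^{(i+q)})$, we obtain
\begin{equation}\label{split}
H_i^{(q)}/H_i^{(q+1)}\cong H_i(C^{i+q}),\qquad\text{and}\qquad
H_i\cong\bigoplus_pH_i(C^p)\ \text{ as $G$-modules}.
\end{equation}

The surjection $F\otimes\cO_\GG\to\eta$ gives the exact Koszul complex
$$
0\to\ext^p\xi\to\ext^pF\otimes\cO_\GG\to\ext^{p-1}F\otimes\eta\to\cdots\to
\Sym^p\eta\to0.
$$
Tensor it with $\cB$. By Lemma \ref{gr}, the result is a resolution of
$\ext^p\xi\otimes\cB$ by sheaves without higher cohomology, and the global
sections of this resolution form the complex $C^p$. Therefore
$H_i(C^p)\cong M^{p-i}(\ext^p\xi)$. This is $0$ for $p>\delta$, and Theorem
\ref{structure}(a) follows from \eqref{split}.

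\medskip
By Proposition \ref{known}(d), the module $H_i^{(1)}$ is supported in
$V(I_{m-1})$ and $H_i/H_i^{(1)}$ is reflexive. This proves Theorem
\ref{structure}(b) and the first assertion of Theorem \ref{depth}(a).

The module $\Hom_R(H_{\delta-i},H_\delta)$ is reflexive because
$H_\delta\cong\omega_R$ is. So multiplication induces a map of reflexive modules
$$H_i/H_i^{(1)}\to\Hom_R(H_{\delta-i},H_\delta).$$
Along $Z^\circ$ the ideal $I$ is locally a complete intersection, so the Koszul
homology there is the exterior algebra of a locally free module of rank
$\delta$. Thus the map is an isomorphism on $Z^\circ$, and hence everywhere.
This completes the proof of Theorem \ref{depth}(a).

\medskip
Next we prove Theorem \ref{structure}(c). Up to a character of
$\mathrm{GL}(V)$ we have $\det\eta\cong(\det\cQ)^{g-1}$, and therefore
$$\ext^{\delta-e}\xi\cong\ext^e\xi^*\otimes(\det\cQ)^{1-g}.$$
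The inclusion $\eta^*\subset F^*\otimes\cO_\GG$ gives a Koszul resolution of
$\ext^e\xi^*$ with terms $\Sym^r\eta^*\otimes\ext^{e-r}F^*$. Twisting it, we get
for $0\leq e\leq\delta$ an exact sequence
\begin{equation}\label{res}
0\to\cL_e\to\cL_{e-1}\otimes F^*\to\cdots\to\cL_0\otimes\ext^eF^*\to
\ext^{\delta-e}\xi\to0.
\end{equation}
By Lemma \ref{omega}(a), $M^q(\cL_r)=0$ for $1\leq q\leq g-2$. Breaking
\eqref{res} into short exact sequences, we see that
$$
M^q(\ext^{\delta-e}\xi)=0\qquad\text{if } q\geq1\text{ and }q+e\leq g-2.
$$

Now let $e\leq g-2$. The factors of $H^{(1)}_{\delta-e}$ are the modules
$M^q(\ext^{\delta-(e-q)}\xi)$ with $1\leq q\leq e$, and these vanish. Thus
$H_{\delta-e}=M^0(\ext^{\delta-e}\xi)$. Each kernel in \eqref{res} has a left
resolution of length at most $e-1$ by sums of bundles $\cL_r$, so its $M^1$
vanishes too. Hence \eqref{res} stays exact on applying $M^0$, which proves
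Theorem \ref{structure}(c).

\medskip
We turn to Theorem \ref{depth}(c). The case $e=0$ is the Cohen-Macaulay property
of $\omega_R$, so let $1\leq e\leq g-2$ and put $j=D-2\min\{e,l\}$. By Lemma
\ref{omega}(b), the modules $\Omega_0,\dots,\Omega_e$ all have depth at least
$j$. The sequence of Theorem \ref{structure}(c) then shows that
$\depth H_{\delta-e}\geq j-e$ and that
$$
\rH^{j-e}_\m(H_{\delta-e})\cong
\ker\bigl(\rH^j_\m(\Omega_e)\to\rH^j_\m(\Omega_{e-1})\otimes F^*\bigr).
$$
We must show that this kernel is not $0$.

If $e\leq l$, then by Lemma \ref{omega}(b) the source is nonzero and the target
is zero. If $e>l$, then by Lemma \ref{omega}(c) the representation
$\Sym^{e-l}U$ occurs in $\rH^j_\m(\Omega_e)$ but not in
$\rH^j_\m(\Omega_{e-1})$. The map is $\mathrm{SL}(U)$-equivariant and
$\mathrm{SL}(U)$ acts trivially on $F^*$, so again the kernel is nonzero.

\medskip
It remains to prove Theorem \ref{depth}(b). We already know that $H_i$ is
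torsion-free for $i=0$ and for $i\geq\delta-g+2$.

For $m=2$ we have $\delta-g+1=\binom{n-2}2$, and Theorem \ref{2xn}(b) gives
$\depth H_i=0$ for $1\leq i\leq\delta-g+1$. (Its proof uses only Theorem
\ref{structure}.) For general $m$ we apply Lemma \ref{localize} with $t=1$. The
smaller matrix has size $2\times(g+1)$, and its Koszul homology has depth $0$ in
the degrees $1,\dots,\mu_1-2g+1$. Hence $I_{m-1}$ is associated to $H_i$ for
$$1\leq i\leq(\mu_1-2g+1)+(\mu-\mu_1)=\delta-g+1.$$
Since $\dim S/I_{m-1}=(m-2)(n+2)$, the proof is complete.
\end{proof}

\begin{lemma}\label{gr}
We have $M^q(\Sym^b\eta)=0$ for $q>0$ and $b\geq 0$. There is a $G$-equivariant
isomorphism of $R\otimes\Sym F$-algebras
$$\gr_IS\cong\bigoplus_{b\geq0}M^0(\Sym^b\eta).$$
\end{lemma}

\begin{proof}
With $\lambda$ running over the partitions with at most $l$ parts,
$$
\Sym^b\eta\otimes\cB=\bigoplus_\lambda
\bS_{\lambda+(b^l)}\cQ\otimes\Sym^b\cR\otimes\bS_\lambda U.
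$$
Each weight $(\lambda+(b^l),b,0,\dots,0)$ is nonincreasing. By Bott's theorem
there is no higher cohomology, and
$$
M^0(\Sym^b\eta)=\bigoplus_\lambda\bS_{\lambda+(b^m)}V\otimes\bS_\lambda U.
$$
By Proposition \ref{known}(a), this is also the decomposition of $I^b/I^{b+1}$
as a $G$-module.

The natural map $R\otimes\Sym^bF\to I^b/I^{b+1}$ is surjective. So is the
natural map $R\otimes\Sym^bF\to M^0(\Sym^b\eta)$. Indeed,
$\bigoplus_bM^0(\Sym^b\eta)$ is the ring of functions on a vector bundle over
$\GG$, and hence a domain. A product of highest weight vectors of
$\bS_\lambda V\otimes\bS_\lambda U\subset R$ and of $b$ copies of $F$ is
therefore nonzero, and it generates the summand indexed by $\lambda$.

Finally, $\bS_{\lambda+(b^m)}V\otimes\bS_\lambda U$ occurs only once in
$R\otimes\Sym^bF$. The factor $\bS_\lambda U$ determines the summand of $R$, and
$\lambda+(b^m)$ is the highest weight of $\bS_\lambda V\otimes\Sym^bF$. So the
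two surjections have the same kernel.
\end{proof}

\begin{lemma}\label{omega}
Let $r\geq0$.
\begin{enumerate}
\item[(a)] $M^q(\cL_r)=0$ for $1\leq q\leq g-2$.
\item[(b)] $\rH^j_\m(\Omega_r)\neq0$ if and only if $j=D-2t$ with
$0\leq t\leq\min\{r,l\}$.
\item[(c)] If $r\geq l$, then the representations of $\mathrm{SL}(U)$ that occur
in $\rH^{D-2l}_\m(\Omega_r)$ are the $\bS_\nu U$ where $\nu$ has at most $l$
parts and $\nu_1\leq r-l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $c=r+g-1$. We have
$\cL_r\otimes\cB=\bigoplus_\nu\cL_r\otimes\bS_\nu\cQ\otimes\bS_\nu U$, where
$\nu$ runs over the partitions with at most $l$ parts. The Bott sequence of
$\cL_r\otimes\bS_\nu\cQ$ is
\begin{equation}\label{bott}
(a_1,\dots,a_l;\ -1,-2,\dots,-(g-1),\ -g-r),
\end{equation}
with $a_j=\nu_j+l-j-c$. Suppose that it has no repetition. If every $a_j\geq0$,
the cohomology is in degree $0$. Otherwise some $a_j\leq-g$, and the cohomology
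is in degree at least $g-1$. This proves (a), and shows that
\begin{equation}\label{char}
\Omega_r=\bigoplus_\lambda\bS_{(\lambda,0^{g-1},-r)}V\otimes
\bS_{\lambda+(c^l)}U,
\end{equation}
the sum being over the partitions $\lambda=(\lambda_1,\dots,\lambda_l)$.

We now realize $\Omega_r$ by a bundle without higher cohomology. Let $\PP$ be
the space of $l$-dimensional quotients of $U$, with universal quotient $\cQ'$.
On $\GG\times\PP$ set
$$
\cB'=\Sym(\cQ\otimes\cQ'),\qquad\cV=\Sym^r\cR^*\otimes(\det\cQ')^{c}.
$$
By Bott's theorem $\cV\otimes\cB'$ has no higher cohomology, and its module of
sections has the decomposition \eqref{char}. Multiplication by the $c$-th power
of the determinant $\det\cQ\otimes\det\cQ'\subset\cB'$ is an equivariant
injection $\cV\otimes\cB'\to\cL_r\otimes\cB'$. The direct image of $\cB'$ on
$\GG$ is $\cB$, so we get an injection of $S$-modules
$$\rH^0(\GG\times\PP,\cV\otimes\cB')\to\Omega_r.$$
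Both sides have the same multiplicity-free decomposition, so this is an
isomorphism.

The ideal $\m$ defines the zero section of the vector bundle $\Spec\cB'$, which
has rank $l^2$. The only nonzero local cohomology sheaf along the zero section
is in degree $l^2$, and it equals
$$
\det(\cQ\otimes\cQ')^{-1}\otimes\Sym\bigl((\cQ\otimes\cQ')^*\bigr)
=\bigoplus_{-l\geq\lambda_1\geq\dots\geq\lambda_l}
\bS_\lambda\cQ\otimes\bS_\lambda\cQ'.
$$
Since $\cV\otimes\cB'$ has no higher cohomology, it follows that
$$
\rH^j_\m(\Omega_r)=\bigoplus_{-l\geq\lambda_1\geq\dots\geq\lambda_l}
\rH^{j-l^2}\bigl(\GG\times\PP,\ \bS_\lambda\cQ\otimes\Sym^r\cR^*\otimes
\bS_{\lambda+(c^l)}\cQ'\bigr).
$$

Put $a_j=\lambda_j+l-j$. As $\lambda$ varies, $a_1>\dots>a_l$ runs over all
decreasing sequences of negative integers. The Bott sequence on $\GG$ has the
form \eqref{bott}, and the one on $\PP$ is $(a_1+c,\dots,a_l+c;\,-1)$. Both are
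free of repetitions if and only if every $a_j$ is at most $-g$ and different
from $-g-r$.

In that case let $t$ be the number of $a_j$ in the interval $[-g-r+1,-g]$. This
interval contains $r$ integers, so the possible values of $t$ are
$0,\dots,\min\{r,l\}$. The cohomology on $\GG$ is in degree $l(g-1)+(l-t)$, and
that on $\PP$ is in degree $l-t$. The summand therefore contributes to the local
cohomology in degree
$$l^2+l(g-1)+2(l-t)=D-2t.$$
This proves (b).

When $t=l$, the cohomology on $\PP$ is $\bS_\nu U$ with $\nu=\lambda+(c^l)$. The
conditions $a_l\geq-g-r+1$ and $a_1\leq-g$ say exactly that $\nu_l\geq0$ and
$\nu_1\leq r-l$. This proves (c).
\end{proof}

\begin{lemma}\label{localize}
Let $1\leq t\leq m-1$ and $\mu_t=\binom{t+g}{t+1}$. Let $H'_j$ be the Koszul
homology of the $\mu_t$ maximal minors of a generic $(t+1)\times(t+g)$ matrix.
If $\depth H'_j=0$, then $I_{m-t}$ is associated to $H_i$ for
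$j\leq i\leq j+\mu-\mu_t$.
\end{lemma}

\begin{proof}
Let $S'$ be the polynomial ring of the smaller matrix, $\m'$ its homogeneous
maximal ideal, and $I'$ its ideal of maximal minors. Set $\p=I_{m-t}$. Inverting
a minor of size $m-t-1$ and performing row and column operations
\cite[Proposition 2.4]{BV}, we obtain a flat local map $S'_{\m'}\to S_\p$ with
$\m'S_\p=\p S_\p$ and $I'S_\p=IS_\p$.

Over $S_\p$, an invertible change of generators replaces the $\mu$ minors by the
$\mu_t$ generators of $I'$ followed by $\mu-\mu_t$ zeros. Thus
$$
(H_i)_\p\cong\bigoplus_j\,(H'_j\otimes_{S'}S_\p)^{\binom{\mu-\mu_t}{i-j}},
$$
and the assertion follows.
\end{proof}

\section{The modules of a $2\times n$ matrix}\label{two}

In this section $m=2$. Then $\GG=\PP^{n-1}$ and $\xi=\ext^2\cR$, whose exterior
powers are sums of irreducible bundles. This makes Theorem \ref{structure}
explicit.

For a subset $A=\{a_1>\dots>a_s\}$ of $\{1,\dots,n-2\}$, write
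$|A|=a_1+\dots+a_s$, and set $\max\emptyset=0$. Let $\lambda(A)$ be the
partition with Frobenius symbol $(a_1-1,\dots,a_s-1\mid a_1,\dots,a_s)$. For an
integer $d\geq0$ with $d+1\notin A$, put
$$q(d,A)=\#\{a\in A\mid a>d+1\}.$$
Define the partition $\nu=\nu(d,A)$ by
$$
\{\nu_j-j+2\mid1\leq j\leq n\}=
\{d+1\}\cup A\cup\{-b\mid0\leq b\leq n-2,\ b\notin A\},
$$
and set $E(d,A)=\bS_{\nu(d,A)}V\otimes\Sym^dU$. The list of representations in
the next theorem is also a consequence of \cite{EH} or \cite{SSW}. What we add
is their arrangement into $R$-modules.

\begin{theorem}\label{2xn}
Let $m=2$ and $n\geq4$.
\begin{enumerate}
\item[(a)] As a $G$-module, $H_i^{(q)}/H_i^{(q+1)}$ is the sum of the $E(d,A)$
with $|A|=i+q$, $d+1\notin A$ and $q(d,A)=q$.
\item[(b)] The torsion of $H_i$ has finite length, and it is the sum of these
representations for $q\geq1$. It is nonzero for $1\leq i\leq\binom{n-2}2$.
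\item[(c)] As an $R$-module, $H_i$ modulo its torsion is
$\bigoplus_{|A|=i}N_A$, where
$$N_A=\bigoplus_{d\geq\max A}\bS_{(d,\lambda(A))}V\otimes\Sym^dU$$
is a reflexive module generated by its first summand.
\item[(d)] The depths are
$$
\depth H_i=\begin{cases}
n+1&\text{if $i=0$ or $i=\binom{n-1}2$},\\[2pt]
0&\text{if $1\leq i\leq\binom{n-2}2$},\\[2pt]
i+1-\binom{n-2}2&\text{if $\binom{n-2}2<i<\binom{n-1}2$}.
\end{cases}
$$
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[Proposition 2.3.9]{W},
$$\ext^p(\ext^2\cR)=\bigoplus_{|A|=p}\bS_{\lambda(A)}\cR.$$
Also $\cB=\bigoplus_{d\geq0}\cQ^d\otimes\Sym^dU$. The Frobenius symbol of
$\lambda=\lambda(A)$ shows that the numbers $\lambda_j-j+1$, for
$1\leq j\leq n-1$, are the elements of $A$ together with the $-b$ for
$b\in\{0,\dots,n-2\}\setminus A$.

If we add $1$ to the Bott sequence of $\cQ^d\otimes\bS_{\lambda(A)}\cR$, we get
$d+1$ followed by these numbers. There is a repetition exactly when $d+1\in A$.
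Otherwise the cohomology is $\bS_{\nu(d,A)}V$, in degree $q(d,A)$. Part (a) now
follows from Theorem \ref{structure}(a).

The first sentence of (b) follows from Theorem \ref{structure}(b), since
$I_{m-1}=\m$. For the second, take $d=0$ and a nonempty subset
$A\subset\{2,\dots,n-2\}$. Then $q(0,A)=\#A\geq1$, and $E(0,A)$ occurs in $H_i$
for $i=\sum_{a\in A}(a-1)$. These sums take every value from $1$ to
$\binom{n-2}2$.

For (c), set $N_A=M^0(\bS_{\lambda(A)}\cR)$. This module is reflexive by
Proposition \ref{known}(d). A summand contributes to it exactly when
$d\geq\max A$, and then $\nu(d,A)=(d,\lambda(A))$. Since $N_A$ is torsion-free,
the product of highest weight vectors of $R_1$ and of the summand indexed by $d$
is nonzero. It therefore generates the summand indexed by $d+1$.

Part (d) follows from (b) and Theorem \ref{depth}(c), because $D=n+1$ and
$\delta=\binom{n-1}2=\binom{n-2}2+n-2$.
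\end{proof}

\begin{example}
Let $n=4$. The only pair with $q(d,A)>0$ is $(0,\{2\})$. It gives the
one-dimensional torsion $\ext^4V\subset H_1$, spanned by the Pl\"ucker relation.
We have
\begin{align*}
H_1/\ext^4V&=\bigoplus_{d\geq1}\bS_{(d,1,1)}V\otimes\Sym^dU,\\
H_2&=\bigoplus_{d\geq2}\bS_{(d,2,1,1)}V\otimes\Sym^dU,\\
H_3&=\bigoplus_{d\geq2}\bS_{(d,2,2,2)}V\otimes\Sym^dU.
\end{align*}
The depths of $H_1,H_2,H_3$ are $0,2,5$. The last two agree with the computation
in \cite{NP}.
\end{example}

\section{Embedded primes}\label{embedded}

We return to arbitrary $m$. The torsion found in Theorem \ref{depth}(b) lies
along $I_{m-1}$, but every smaller stratum also carries torsion. For
$1\leq t\leq m-1$ set
$$\mu_t=\binom{t+g}{t+1},\qquad\ell_t=(t+1)(g-1)+1.$$
Thus $\mu_{m-1}=\mu$, and $\ell:=\ell_{m-1}=m(n-m)+1$ is the analytic spread of
$I$.

\begin{theorem}
If $\mu_t-\ell_t\leq i\leq\mu-\ell_t$, then $I_{m-t}$ is an associated prime of
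$H_i$. In particular, all of $I_1,\dots,I_m$ are associated to $H_{\mu-\ell}$,
and this module has depth $0$.
\end{theorem}

\begin{proof}
We first show that $\depth H_{\mu-\ell}=0$. Put $p=\delta-l$ and $q=l(g-2)$, so
that $p-q=\mu-\ell$. We compute the cohomology of $\ext^p\xi$ and of
$\cQ\otimes\ext^p\xi$ from the resolution \eqref{res} with $e=l$. Its terms
involve the $\cL_r$ with $0\leq r\leq l$, and their Bott sequences are given by
\eqref{bott}.

For $\cL_r$ itself, the $a_j$ are the consecutive integers from $l-r-g$ down to
$-(g+r-1)$. If $r<l$ they include $-(g-1)$, so there is no cohomology. If $r=l$
there is no repetition, and the cohomology is in degree $l(g-1)$. Hence
$$\rH^q(\GG,\ext^p\xi)\cong\rH^{l(g-1)}(\GG,\cL_l)\neq0.$$

For $\cL_r\otimes\cQ$, the number $a_1$ increases by $1$ and the other $a_j$ are
unchanged. If $r=l$ then $a_1=-(g-1)$. If $r=l-1$ then $a_1=-(g-2)$, which is
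negative since $g\geq3$. If $r\leq l-2$ then $-(g-1)$ is among $a_2,\dots,a_l$.
In each case there is a repetition, so $\cQ\otimes\ext^p\xi$ has no cohomology.

By Theorem \ref{structure}(a) and \eqref{split}, the part of $H_{\mu-\ell}$ on
which $\mathrm{SL}(U)$ acts through $\bS_\lambda U$ is
$$
\bigoplus_{p'}\rH^{p'-\mu+\ell}(\GG,\bS_\lambda\cQ\otimes\ext^{p'}\xi)
\otimes\bS_\lambda U.
$$
The summand indexed by $p'$ lies in degree $mp'+|\lambda|$. The first
computation therefore gives a nonzero $\mathrm{SL}(U)$-invariant
$z\in H_{\mu-\ell}$ of degree $mp$. The space $S_1z$ lies in the $U$-isotypic
part, in degree $mp+1$, and by the second computation this part is $0$. Thus
$\m z=0$.

Applying this result to a generic $(t+1)\times(t+g)$ matrix and using Lemma
\ref{localize}, we obtain the first assertion.

Finally, $\mu_{t+1}-\mu_t=\binom{t+g}{g-2}\geq g-1=\ell_{t+1}-\ell_t$. So
$\mu_t-\ell_t\leq\mu-\ell\leq\mu-\ell_t$ for every $t$, and
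$I_1,\dots,I_{m-1}$ are associated to $H_{\mu-\ell}$. The prime $I_m$ is
associated to it as well, because $H_{\mu-\ell}$ has positive rank over $R$.
\end{proof}

\end{document}
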